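\documentclass[letterpaper,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}
\newcommand{\abs}[1]{\left\lvert#1\right\rvert}
\newcommand{\bbR}{\mathbb R}
\newcommand{\n}{\mathbf n}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\supp}{supp}

\newtheorem{thm}{Theorem}[section]
\newtheorem{propn}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}
\newtheorem*{notn}{Notation}

\title{A short proof of the index gap\\ for rotationally symmetric shrinkers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Liu proved that a rotationally symmetric shrinker of the mean curvature flow has $F$-index at least~3 if the radial component of its normal changes sign. We give a short proof of this theorem, with test functions built directly from the normal and without spectral theory or classification results. For $SO(k)$ symmetry and $N$ nodal domains of the radial component, the same proof gives the bound $(k+1)(N-1)$.
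\end{abstract}

\section{Introduction}
A hypersurface $\Sigma$ in $\bbR^{n+1}$, with unit normal $\n$ and mean curvature $H$, is a shrinker if
\begin{equation}\label{shrinker}
H=\frac12\, x\cdot\n\text.
\end{equation}
Such hypersurfaces model the singularities of mean curvature flow \cite{huisken}, and they are the critical points of the Gaussian area. A shrinker can lose Gaussian area merely by being translated or dilated, which says nothing about the singularity that it models. The $F$-stability of Colding and Minicozzi \cite{cm} discounts these motions, and the $F$-index of Liu \cite{liu} counts the unstable directions that are left; see Definition~\ref{indexdefn}.

Our purpose is to give a simpler proof of the main theorem of \cite{liu}:

\begin{thm}[Liu]\label{maintheorem}
Let $\Sigma^n$ be a complete, oriented, immersed shrinker in $\bbR^{n+1}$ with polynomial volume growth. Suppose that $\Sigma$ is invariant under the group $SO(2)$ of rotations about an $(n-1)$-dimensional linear subspace, and let $e_r$ be the unit vector field pointing away from that subspace. If $e_r\cdot\n$ takes both signs on $\Sigma$, then the $F$-index of $\Sigma$ is at least~$3$.
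\end{thm}

With no additional ideas, the argument also takes advantage of more symmetry and more sign changes:

\begin{thm}\label{general}
Let $\Sigma^n$ be a complete, oriented, immersed shrinker in $\bbR^{n+1}$ with polynomial volume growth. Suppose that $\Sigma$ is invariant under the group $SO(k)$ of rotations about a linear subspace of codimension $k\geq2$, and let $r$ be the distance to that subspace. If the set $\{r>0,\ e_r\cdot\n\neq0\}\subseteq\Sigma$ has at least $N$ components, then the $F$-index of $\Sigma$ is at least $(k+1)(N-1)$.
\end{thm}

For example, $e_r\cdot\n$ takes both signs along a closed profile curve, so Angenent's shrinkers $S^1\times S^{n-1}$ \cite{angenent} have $F$-index at least $n+1$.

Liu draws two corollaries from Theorem~\ref{maintheorem}. Using the classification of Kleene and M\o ller \cite{km}, he shows that under $SO(n)$ symmetry the sign condition fails only for the plane, the cylinder and the sphere. Using \cite{cm}, he transfers the bound from the $F$-index to the entropy index. These deductions need only the statement of the theorem, and we do not repeat them.

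The proof in \cite{liu} splits the stability operator $L$ into Fourier modes, develops a spectral theory for each mode on bounded domains, and passes to a limit with the Harnack inequality. One of its three variations lies below the eigenfunction $H$ in the spectrum. Producing it requires the classification of mean convex shrinkers, to see that $H$ changes sign, and showing that it is unstable requires a weighted curvature estimate from \cite{cm}.

The idea here is to make no use of the equation satisfied by $H$. Let $\nu$ be the projection of $\n$ to the plane of rotation. The two components of $\nu$ are annihilated by $L-\frac12$, and its length is a strict subsolution where it is nonzero. The hypothesis splits $\{\nu\neq0\}$ into two open sets. We take $\abs\nu$ on each of them, and the components of $\nu$ on just one. After cutting off, these four functions span a space on which no translation can make the second variation nonnegative. Dilations are then dealt with by the single linear condition of orthogonality to $H$, which leaves three dimensions. The only facts about shrinkers that we quote are the two formulas in Proposition~\ref{cmfacts}.

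The ingredients have precedents. The role of $e_r\cdot\n$ was found by Liu, and Lemma~\ref{geometry}(ii) is a form of his equation for the first Fourier mode. For tori in $\bbR^3$, Berchenko-Kogan \cite{bk} gave explicit formulas for two of Liu's three variations. Urbano \cite{urbano} used components of the normal as test functions for minimal surfaces in $S^3$, as did Hussey \cite{hussey} and Impera \cite{impera} for shrinkers, and Choe \cite{choe} bounded the index of minimal surfaces by restricting Jacobi fields to their nodal domains. Finally, $e_r\cdot\n$ is the analogue of the radial derivative of a radial solution of a semilinear elliptic equation. In that setting, our argument may be compared with those of Cabr\'e and Capella \cite{cc} and of Aftalion and Pacella \cite{ap}.

\section{Self-shrinkers}
\subsection{Definition and notation}
\begin{defn}
In what follows, a \emph{shrinker} is a smooth, complete, oriented, immersed hypersurface $x:\Sigma^n\to\bbR^{n+1}$ which satisfies \eqref{shrinker}, and for which the volume of $\{\abs x<R\}\subseteq\Sigma$ grows at most polynomially in $R$.
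\end{defn}

\begin{notn}$ $
\begin{itemize}
\item All functions and subsets live on the domain $\Sigma$ of the immersion. A function with compact support in an open subset is extended by zero.
\item For $D\subseteq\Sigma$ we write $[f]_D=(4\pi)^{-n/2}\int_D f e^{-\abs x^2/4}\,d\vol$, and $[f]=[f]_\Sigma$. By the volume growth, $[1]$ and $[H^2]$ are finite.
\item $A$ is the second fundamental form, and
\begin{equation*}
\mathcal L=\Delta-\tfrac12x^T\cdot\nabla\text,\qquad M=\mathcal L+\abs A^2\text,\qquad L=M+\tfrac12\text.
\end{equation*}
These operators and $\nabla$ act on $\bbR^{n+1}$-valued functions componentwise.
\item For $f,g\in C_c^\infty(\Sigma)$ we set
\begin{equation*}
B(f,g)=-[fMg]=\left[\nabla f\cdot\nabla g-\abs A^2fg\right]\text.
\end{equation*}
\end{itemize}
\end{notn}

Suppose that $\Omega\subseteq\Sigma$ is open, $w\in C^\infty(\Omega)$ and $\eta\in C_c^\infty(\Omega)$. Since $\abs{\nabla(\eta w)}^2=w^2\abs{\nabla\eta}^2+\nabla(\eta^2w)\cdot\nabla w$, integration by parts gives the standard identity
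\begin{equation}\label{ibp}
B(\eta w,\eta w)=\left[w^2\abs{\nabla\eta}^2-\eta^2wMw\right]\text.
\end{equation}

\subsection{Second variation and the $F$-index}
For $x_0\in\bbR^{n+1}$ and $t_0>0$, let
\begin{equation*}
F_{x_0,t_0}(\Sigma)=(4\pi t_0)^{-n/2}\int_\Sigma e^{-\abs{x-x_0}^2/(4t_0)}\,d\vol\text.
\end{equation*}

\begin{propn}[{\cite[Theorems 4.14 and 5.2]{cm}}]\label{cmfacts}
Let $\Sigma$ be a shrinker.
\begin{enumerate}[(i)]
\item Let $\Sigma_s$ be a compactly supported variation of $\Sigma$ with initial velocity $f\n$, and let $(x_s,t_s)$ be a smooth path starting at $(0,1)$ with initial velocity $(y,h)$. Then
\begin{equation}\label{secondvar}
\left.\frac{d^2}{ds^2}\right\rvert_{s=0}F_{x_s,t_s}(\Sigma_s)
=\left[-fLf+2fhH-h^2H^2+f\,y\cdot\n-\tfrac12(y\cdot\n)^2\right]\text.
\end{equation}
\item For each $y\in\bbR^{n+1}$ we have $L(y\cdot\n)=\frac12y\cdot\n$, that is, $M(y\cdot\n)=0$.
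\end{enumerate}
\end{propn}

\begin{defn}[\cite{cm,liu}]\label{indexdefn}
A function $f\in C_c^\infty(\Sigma)$ is \emph{unstable} if \eqref{secondvar} is negative for all $y\in\bbR^{n+1}$ and all $h\in\bbR$. The \emph{$F$-index} of $\Sigma$ is the supremum of the dimensions of the subspaces of $C_c^\infty(\Sigma)$ whose nonzero elements are all unstable.
\end{defn}

We can dispose of $H$ at once, at the cost of one dimension.

\begin{lemma}\label{criterion}
Let $E$ be a finite-dimensional vector space, and let $v\mapsto f_v$ be a linear map from $E$ to $C_c^\infty(\Sigma)$ such that
\begin{equation}\label{goal}
B(f_v,f_v)<\tfrac12\left[(f_v-y\cdot\n)^2\right]\qquad\text{for all $v\neq0$ and all $y\in\bbR^{n+1}$.}
\end{equation}
Then the $F$-index of $\Sigma$ is at least $\dim E-1$.
\end{lemma}
\begin{proof}
The case $y=0$ of \eqref{goal} shows that the map is injective. So the functions $f_v$ with $[f_vH]=0$ form a space of dimension at least $\dim E-1$. For a nonzero $f$ in this space, the right-hand side of \eqref{secondvar} is
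\begin{equation*}
B(f,f)-\tfrac12\left[(f-y\cdot\n)^2\right]-h^2\left[H^2\right]<0\text.\qedhere
\end{equation*}
\end{proof}

\section{Rotationally symmetric shrinkers}
\subsection{Definition and notation}
Let $P$ be the plane spanned by $e_n$ and $e_{n+1}$. Let $J$ be the skew-symmetric map with $Je_n=e_{n+1}$, $Je_{n+1}=-e_n$ and $J=0$ on $P^\perp$.

\begin{defn}
A shrinker is \emph{rotationally symmetric} if its image is invariant under the rotations $e^{tJ}$, $t\in\bbR$.
\end{defn}

In suitable coordinates, this is the symmetry assumed in Theorem~\ref{maintheorem}. We do not need the group to act on the domain of the immersion.

\begin{notn}$ $
\begin{itemize}
\item $r=\abs{Jx}$ is the distance to the axis $P^\perp$. Where $r>0$, the projection of $x$ to $P$ is $re_r$.
\item $\nu$ is the orthogonal projection of $\n$ to $P$, and $\rho=\abs\nu$. Thus $\rho\leq1$, and where $\rho>0$ it is smooth, with $\abs{\nabla\rho}\leq\abs A$.
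\item $\Omega_+$ and $\Omega_-$ are the open sets $\Omega_\pm=\{r>0,\ \pm e_r\cdot\n>0\}\subseteq\Sigma$.
\end{itemize}
\end{notn}

\subsection{The normal vector}
The symmetry enters the proof only through the following lemma.

\begin{lemma}\label{geometry}
Let $\Sigma$ be a rotationally symmetric shrinker.
\begin{enumerate}[(i)]
\item The set $\{\rho>0\}$ is the disjoint union of $\Omega_+$ and $\Omega_-$, and $\nu=\pm\rho e_r$ on~$\Omega_\pm$.
\item On $\{\rho>0\}$ we have $M\rho=\rho/r^2>0$.
\item If $y\cdot\n$ vanishes on a nonempty open subset of $\{\rho>0\}$, then $y\perp P$.
\end{enumerate}
\end{lemma}
\begin{proof}
First, $Jx\cdot\n=0$ everywhere. Otherwise $(t,p)\mapsto e^{tJ}x(p)$ would be a local diffeomorphism near some point $(0,p)$, although it takes values in the null set $x(\Sigma)$. So $K=Jx$ is a tangent vector field. Differentiating $Jx\cdot\n=0$ along a tangent vector $X$, and using the symmetry of $A$, we find
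\begin{equation*}
0=JX\cdot\n+K\cdot\nabla_X\n=X\cdot(\nabla_K\n-J\n)\text.
\end{equation*}
Both $\nabla_K\n$ and $J\n$ are tangent, so
\begin{equation}\label{rotation}
\nabla_K\n=J\n\text.
\end{equation}
\begin{enumerate}[(i)]
\item Where $r=0$ we have $K=0$, so \eqref{rotation} gives $J\n=0$, that is, $\nu=0$. Where $r>0$, the equation $Jx\cdot\n=0$ says that $\nu=(e_r\cdot\n)e_r$.
\item We have $M\nu=0$ by Proposition~\ref{cmfacts}(ii). Since $e_r$ has unit length, $e_r\cdot\nabla_Xe_r=0$ and $e_r\cdot\mathcal Le_r=-\abs{\nabla e_r}^2$. So by (i),
\begin{equation*}
0=e_r\cdot M(\rho e_r)=M\rho-\rho\abs{\nabla e_r}^2\text.
\end{equation*}
The ambient differential of $e_r$ is $1/r$ times the orthogonal projection onto $P\cap e_r^\perp$. This line is spanned by the tangent vector $K$, so $\abs{\nabla e_r}^2=1/r^2$.
\item Differentiate $y\cdot\n=0$ twice along $K$. By \eqref{rotation} we get $y\cdot J\n=y\cdot J^2\n=0$, and the vectors $J\n=J\nu$ and $J^2\n=-\nu$ span $P$.\qedhere
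\end{enumerate}
\end{proof}

\section{$F$-unstable variations}
\subsection{A cutoff function}
One cutoff function keeps our variations away from the axis, from the zeros of $e_r\cdot\n$, and from infinity.

\begin{lemma}\label{cutoff}
Let $\Omega$ be a union of components of $\{\rho>0\}$, let $C\subseteq\Omega$ be compact, and let $\epsilon>0$. There is an $\eta\in C_c^\infty(\Omega)$ with $\eta=1$ on $C$ and $[\rho^2\abs{\nabla\eta}^2]<\epsilon$.
\end{lemma}
\begin{proof}
By completeness, there are functions $\phi\in C_c^\infty(\Sigma)$ with $\phi=1$ on $C$ and with $\sup\abs{\nabla\phi}$ as small as we like. As $[1]<\infty$, we may fix one with $[\abs{\nabla\phi}^2]<\epsilon/4$. Fix also a smooth $\chi:\bbR\to[0,1]$ with $\chi=0$ on $(-\infty,1]$, $\chi=1$ on $[2,\infty)$ and $\abs{\chi'}\leq2$. For $\delta>0$, define
\begin{equation*}
\eta=\phi\,\chi(\rho/\delta)\quad\text{on $\Omega$.}
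\end{equation*}
Since $\Omega$ is relatively closed in $\{\rho>0\}$, the set $\Omega\cap\{\rho\geq\delta\}\cap\supp\phi$ is compact, and so $\eta\in C_c^\infty(\Omega)$. For small $\delta$ we have $\eta=1$ on $C$. Finally, $\rho\leq1$ and $(\rho/\delta)\abs{\chi'(\rho/\delta)}\leq4$, so
\begin{equation*}
\left[\rho^2\abs{\nabla\eta}^2\right]\leq2\left[\abs{\nabla\phi}^2\right]+32\left[\phi^2\abs A^2\right]_{\{\delta\leq\rho\leq2\delta\}}\text.
\end{equation*}
The function $\phi^2\abs A^2$ is continuous with compact support, so the last term tends to zero with $\delta$ by dominated convergence.
\end{proof}

\subsection{Proof of the main theorem}\label{proofsection}
\begin{proof}[Proof of Theorem~\ref{maintheorem}]
The sets $\Omega_+$ and $\Omega_-$ are nonempty by hypothesis. By Lemma~\ref{geometry}(i), Lemma~\ref{cutoff} applies to each of them. We will verify \eqref{goal} for the four-dimensional space $E=\bbR^2\times P$.

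\begin{description}
\item[Step 1: A negative direction on each side.]
Take a compact set $C\subseteq\Omega_\pm$ with nonempty interior. By Lemma~\ref{geometry}(ii) we may apply Lemma~\ref{cutoff} with $\epsilon=[\rho M\rho]_C>0$, and then \eqref{ibp} gives
\begin{equation*}
B(\eta\rho,\eta\rho)\leq\left[\rho^2\abs{\nabla\eta}^2\right]-[\rho M\rho]_C<0\text.
\end{equation*}
After scaling, we have functions $\zeta_\pm\in C_c^\infty(\Omega_\pm)$ with $B(\zeta_\pm,\zeta_\pm)=-1$. Fix open sets $U_\pm\supseteq\supp\zeta_\pm$ with compact closure in $\Omega_\pm$, and let $U=U_+\cup U_-$.

\item[Step 2: Distance from the translations.]
For $v=(a_+,a_-,b)\in E$, define
\begin{equation*}
g_v=\begin{cases}a_+\zeta_++b\cdot\n&\text{on $U_+$,}\\ a_-\zeta_-&\text{on $U_-$,}\end{cases}
\end{equation*}
and
\begin{equation*}
q(v)=a_+^2+a_-^2+\tfrac12\min_{y\in\bbR^{n+1}}\left[(g_v-y\cdot\n)^2\right]_U\text.
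\end{equation*}
The minimum is the squared distance from $g_v$ to a finite-dimensional subspace of the weighted $L^2$-space of $U$. Hence it is attained, and $q$ is a nonnegative quadratic form on $E$.

Suppose that $q(v)=0$. Then $a_\pm=0$, and there is a $y$ with $(b-y)\cdot\n=0$ on $U_+$ and $y\cdot\n=0$ on $U_-$. By Lemma~\ref{geometry}(iii), both $b-y$ and $y$ are orthogonal to $P$. Since $b\in P$, we get $b=0$. Thus $q$ is positive definite, and we fix $\epsilon>0$ such that $q(v)\geq\epsilon\abs v^2$ on $E$.

\item[Step 3: The variations.]
For this $\epsilon$, Lemma~\ref{cutoff} gives $\eta\in C_c^\infty(\Omega_+)$ with $\eta=1$ on $U_+$ and $[\rho^2\abs{\nabla\eta}^2]<\epsilon$. Set
\begin{equation*}
f_v=a_+\zeta_++a_-\zeta_-+\eta\,b\cdot\n\in C_c^\infty(\Sigma)\text,
\end{equation*}
so that $f_v=g_v$ on $U$. The three summands are $B$-orthogonal: the support of $\zeta_-$ is disjoint from the other two supports, and $M(\eta\,b\cdot\n)=M(b\cdot\n)=0$ on $U_+\supseteq\supp\zeta_+$. So \eqref{ibp}, with $w=b\cdot\n$, gives
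\begin{equation*}
B(f_v,f_v)=-a_+^2-a_-^2+\left[(b\cdot\n)^2\abs{\nabla\eta}^2\right]\text.
\end{equation*}
Let $v\neq0$. Since $\abs{b\cdot\n}=\abs{b\cdot\nu}\leq\abs v\rho$, the last term is strictly less than $\epsilon\abs v^2\leq q(v)$. Therefore, for every $y\in\bbR^{n+1}$,
\begin{equation*}
B(f_v,f_v)<\tfrac12\left[(g_v-y\cdot\n)^2\right]_U\leq\tfrac12\left[(f_v-y\cdot\n)^2\right]\text.
\end{equation*}
\end{description}
This is \eqref{goal}. By Lemma~\ref{criterion}, the $F$-index of $\Sigma$ is at least $4-1=3$.
\end{proof}

\section{Larger symmetry groups}
We close with the changes needed for Theorem~\ref{general}.

\begin{proof}[Proof of Theorem~\ref{general}]
Let $P$ now be the $k$-dimensional subspace on which $SO(k)$ acts, and let $\nu$ be the projection of $\n$ to it, with $\rho=\abs\nu$. The identities $Jx\cdot\n=0$ and \eqref{rotation} hold, with the same proof, for every skew-symmetric $J$ vanishing on $P^\perp$. For a nonzero $z\in P$, the vectors $Jz$ fill out $P\cap z^\perp$, and $J^2z=-z$ for a suitable $J$. Parts (i) and (iii) of Lemma~\ref{geometry} follow as before. Since $P\cap e_r^\perp$ is tangent to $\Sigma$ and has dimension $k-1$, part (ii) becomes $M\rho=(k-1)\rho/r^2>0$. Lemma~\ref{cutoff} is unchanged.

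Let $\Omega_1,\dots,\Omega_N$ be distinct components of $\{\rho>0\}$, and choose $\zeta_i$ and $U_i$ in $\Omega_i$ as in Step~1 of Section~\ref{proofsection}. Let $U=\bigcup U_i$, and let $E$ consist of the vectors $v=(a_1,\dots,a_N,b_1,\dots,b_N)\in\bbR^N\times P^N$ with $b_N=0$. Put $g_v=a_i\zeta_i+b_i\cdot\n$ on $U_i$, and
\begin{equation*}
q(v)=\sum_ia_i^2+\tfrac12\min_y\left[(g_v-y\cdot\n)^2\right]_U\text.
\end{equation*}
If $q(v)=0$, then all $a_i$ vanish, and some $y$ satisfies $b_i-y\perp P$ for all $i$. Each $b_i$ is then the projection of $y$ to $P$, so $b_i=b_N=0$. Hence $q(v)\geq\epsilon\abs v^2$ for some $\epsilon>0$.

Choose $\eta_i\in C_c^\infty(\Omega_i)$ with $\eta_i=1$ on $U_i$ and $[\rho^2\abs{\nabla\eta_i}^2]<\epsilon$, and set $f_v=\sum_i(a_i\zeta_i+\eta_i\,b_i\cdot\n)$. As in Step~3, for $v\neq0$ and every $y$,
\begin{align*}
B(f_v,f_v)&=-\sum_ia_i^2+\sum_i\left[(b_i\cdot\n)^2\abs{\nabla\eta_i}^2\right]\\
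&<-\sum_ia_i^2+q(v)\leq\tfrac12\left[(f_v-y\cdot\n)^2\right]\text.
\end{align*}
By Lemma~\ref{criterion}, the $F$-index is at least $N+k(N-1)-1=(k+1)(N-1)$.
\end{proof}

\end{document}
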